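\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\db}{\bar d}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\RVTR}{\mathcal{R}_{\mathrm{VTR}}}
\newcommand{\RDM}{\mathcal{R}_{\mathrm{DM}}}
\newcommand{\Rs}{\mathcal{R}^{\star}}

\begin{document}

\title{A Short Proof of the Free-Law Lower Bound on the Capacity of the
Binary Deletion Channel via Separation of Zeros and Ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khodaiemehr, Feng, and Duman recently extended the
Venkataramanan--Tatikonda--Ramchandran lower bound on the capacity of the
binary deletion channel to all finite-support run-length laws, and enlarged
its correction term. Their proof estimates four entropies, and obtains the
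correction from a six-step analysis of chains of merged runs. We prove the
same theorem with two short estimates. First, the zeros and the ones of the
input are deleted independently of each other, so the conditional entropy of
the output is at most the sum of two entropies in which one of the two
deletion patterns is known. Each of these reduces to binomial entropies, and
this accounts for the entire correction term. Second, the output entropy is
bounded by the law of large numbers and Fano's inequality. The argument also
yields a single-letter rate that dominates both this bound and the
Drinea--Mitzenmacher bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{C}{hannels} with synchronization errors are hard to analyze
because one output can be aligned with one input in many ways. The basic
example is the binary deletion channel, which drops each bit independently
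with probability $d$ and delivers the remaining subsequence $\Y$ of the input
$X^n$. By Dobrushin's theorem~\cite{Dob}, its capacity is
\begin{equation}
\label{eq:cap}
C(d)=\lim_{n\to\infty}\frac1n\max_{p_{X^n}}I(X^n;\Y),
\end{equation}
so the information rate of any input process is a lower bound.

Inputs with independent run lengths have been especially productive. Drinea
and Mitzenmacher (DM)~\cite{DM} analyzed them under jigsaw decoding. Kirsch
and Drinea~\cite{KD} recovered the jigsaw rate from~\eqref{eq:cap} by renewal
theory and expressed its loss as a multi-letter entropy. For Markov inputs,
Venkataramanan, Tatikonda, and Ramchandran (VTR)~\cite{VTR} introduced the
sequence $S$ that counts the runs lost between consecutive output bits, and
bounded the correction term $H(S\mid X^n,\Y)$ explicitly. See~\cite{CR} for a
survey. More recently, Papailiopoulos~\cite{Pap} enclosed $C(d)$ by
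computer-assisted bounds, some of which add a computed run-boundary entropy
to the jigsaw rate, and Aghajan and Duman~\cite{AD} obtained bounds for large
$d$ by composing repetition channels.

The closest work is that of Khodaiemehr, Feng, and Duman~\cite{KFD}. Their
main theorem~\cite[Thm.~2]{KFD}, the \emph{free-law VTR bound}, holds for
every finite-support run-length law and has a larger correction term $\Phi$
than that of~\cite{VTR}. Their proof, the only one we know of, starts from
\begin{multline*}
I(X^n;\Y)=H(X^n)-H(S\mid\Y)\\
-H(X^n\mid S,\Y)+H(S\mid X^n,\Y).
\end{multline*}
Each of the last three terms receives its own concentration and boundary
analysis. The last and hardest is treated by locating anchored chains of
runs, supplying different side information for each run, and summing the
entropies of the resulting hypergeometric posteriors.

We instead use $I(X^n;\Y)=H(\Y)-H(\Y\mid X^n)$ and never examine the
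posterior law of an alignment. There are three contributions.
\begin{enumerate}
\item \emph{Conditional entropy.}
Once the surviving zeros are known, the output is a list of binomial counts
of ones, and vice versa. A two-line inequality bounds $H(\Y\mid X^n)$ by the
sum of the entropies of these two lists (Lemma~\ref{lem:cond}). The result
already contains $\Phi$, which is a difference of mean binomial entropies
(Lemma~\ref{lem:phi}). This replaces the estimates of both
$H(X^n\mid S,\Y)$ and $H(S\mid X^n,\Y)$.
\item \emph{Output entropy.}
The weak law of large numbers and Fano's inequality give the required bound
on $H(\Y)$ (Lemma~\ref{lem:out}). This completes the proof of the free-law
VTR bound, with the hypotheses and the rate of~\cite{KFD}
(Theorem~\ref{thm:vtr}).
\item \emph{Single-letter rate.}
The proof passes through an intermediate rate, which has a closed form and
also exceeds the DM functional (Theorem~\ref{thm:single}). This by-product is
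not needed for Theorem~\ref{thm:vtr}.
\end{enumerate}

The two-line inequality is the familiar one for independent inputs to a
multiple-access channel~\cite[Sec.~15.3]{CT}; our step is to take the
deletion patterns of the two symbols as the two inputs. That $S$ restores the
correspondence between input and output runs was observed in~\cite{VTR}.
Binomial channels acting on run lengths also underlie the upper bounds
of~\cite{DMP,Che}. Beyond~\eqref{eq:cap}, we use only textbook probability
and information theory.

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:vtr} proves the
free-law VTR bound. The single-letter rate is derived in
Section~\ref{sec:single}. Sections~\ref{sec:disc} and~\ref{sec:concl} contain
remarks and a summary.

\section{Model and Renewal Inputs}
\label{sec:model}

The recurring symbols are listed in Table~\ref{tab:notation}. Entropies are
in bits, $h$ is the binary entropy, and $U_s^t=(U_s,\dots,U_t)$, with
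$U^t=U_1^t$. Fix $0<d<1$, put $\db=1-d$, and let $P$ be a law on
$\{1,\dots,Z\}$. Let $L\sim P$ and, given $L$, let $N\sim\Bin(L,\db)$. Put
\[
\mu=\E[L],\qquad D=\Pr[N=0]=\E[d^L].
\]
Let $b(a)$ be the entropy of $\Bin(a,\db)$. Then $0\le b(a)\le\log(a+1)$, and
$b$ is nondecreasing, since adding an independent variable cannot lower
entropy.

\begin{table}[!t]
\caption{Main notation}
\label{tab:notation}
\centering
\footnotesize
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$L_j$, $N_j$, $\theta_j$ & length, survivor count, last position of run $j$\\
$Y_t$, $\Y$ & $t$-th surviving bit; output of $X^n$\\
$J_t$ & index of the run that produces $Y_t$\\
$S_t$ & number of runs skipped just before $Y_t$\\
$H_\kappa$, $\mathcal H$ & context entropy; output entropy rate\\
$A$ & merged length\\
$b(a)$ & entropy of $\Bin(a,\db)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The input and its output}

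\begin{definition}[Stationary renewal input]
The input $X_1,X_2,\dots$ begins with a uniform bit and consists of
alternating runs of lengths $L_1,L_2,\dots$, independent of each other and of
$X_1$. Here $L_j\sim P$ for $j\ge2$, and $\Pr[L_1=u]=\Pr[L\ge u]/\mu$ for
$u\ge1$. Run $j$ ends at position $\theta_j=L_1+\dots+L_j$.
\end{definition}

Apply the deletions to the whole sequence. Let $\tau_1<\tau_2<\cdots$ be the
surviving positions, with $\tau_0=0$. The gaps $\tau_t-\tau_{t-1}$ are
i.i.d.\ geometric and independent of the input. With $Y_t=X_{\tau_t}$, the
output of $X^n$ is $\Y=Y^{M_n}$, where $M_n\sim\Bin(n,\db)$ counts the
survivors in $X^n$.

Let $N_j$ count the survivors in run $j$. The pairs $(L_j,N_j)$ are
independent, and for $j\ge2$ they are copies of $(L,N)$. Let $J_t$ be the
index of the run containing $\tau_t$, with $J_0=0$, and put
\[
S_t=\max\{J_t-J_{t-1}-1,\,0\}.
\]
We need the following standard facts (cf.~\cite[Lemmas~1 and~5]{KFD}).

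\begin{lemma}[Stationarity]
\label{lem:stat}
We have $\sum_{j\ge1}\Pr[\theta_j\le n]=n/\mu$. The process
$(Y_t,S_{t+1})_{t\ge1}$ is stationary, and $H(S_t)<\infty$ for all $t$.
\end{lemma}

\begin{proof}
Let $V_k$ count the positions from $k$ to the end of its run, inclusive. Then
$(X_k,V_k)$ is a Markov chain: $V$ counts down to $1$, after which the symbol
flips and $V$ is redrawn from $P$. Its initial law is invariant, because
$\Pr[L\ge u]=\Pr[L\ge u+1]+P_u$. So the input is stationary, and each
position ends a run with probability $\Pr[V_1=1]=1/\mu$. This gives the first
claim.

The sequence $(Y_s,S_{s+1})_{s\ge t}$ is a fixed function of
$(X_{\tau_t+k})_{k\ge0}$ and the gaps after $\tau_t$. Given $\tau_t$, their
joint law depends on neither $\tau_t$ nor $t$, which gives stationarity.
Finally, $0\le S_t\le\tau_t-\tau_{t-1}$, so $S_t$ has finite mean and hence
finite entropy.
\end{proof}

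For an integer $\kappa\ge1$ we may therefore define
\[
H_\kappa=H(S_t\mid Y_{t-\kappa}^t)\quad(t>\kappa),\qquad
\mathcal H=\lim_{T\to\infty}\frac{H(Y^T)}{T}.
\]
In~\cite{KFD}, $H_\kappa$ is written $H_\pi(S_t\mid Y_{t-\kappa},\dots,Y_t)$.

\subsection{Renewal weights and the merged length}

Let $Q_{r,i}$ be the probability that $i$ independent copies of $L$ sum to
$r$. The renewal weights of~\cite{KFD} are $\Psi_r=\sum_{i\ge0}D^iQ_{r,i}$.

Let $\Pr[G=i]=(1-D)D^i$ for $i\ge0$. The \emph{merged length} $A$ is the sum
of $G+1$ copies of $L$, independent of each other and of $G$; thus
$\E[A]=\mu/(1-D)$. Write $A=L+A'$, where $L$ is the first summand. Then $A'$
is independent of $L$, and $\Pr[A'=r]=(1-D)\Psi_r$. Since $G$ is memoryless,
$A'$ is zero with probability $1-D$ and is otherwise distributed as $A$.
Hence
\begin{equation}
\label{eq:memoryless}
\E[f(A')]=D\,\E[f(A)]\quad\text{if } f\ge0,\ f(0)=0.
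\end{equation}

\section{The Venkataramanan--Tatikonda--Ramchandran Functional}
\label{sec:vtr}

Lemma~\ref{lem:phi} rewrites the correction term, and
Lemmas~\ref{lem:cond} and~\ref{lem:out} bound $H(\Y\mid X^n)$ and $H(\Y)$.
Theorem~\ref{thm:vtr} follows by subtraction.

\subsection{The correction term}

Let $\eta(z,r,s)$ be the entropy of the hypergeometric law
$l\mapsto\binom zl\binom r{s-l}/\binom{z+r}s$, and let $\Theta_{z,r}$ be its
mean over $s\sim\Bin(z+r,\db)$. The correction term of~\cite{KFD} is
\[
\Phi(P,d)=\frac{1-D}{\mu}\sum_{z,r\ge1}P_z\Psi_r\Theta_{z,r}.
\]

\begin{lemma}[Closed form]
\label{lem:phi}
$\mu\,\Phi(P,d)=H(N\mid L)-(1-D)\,\E[b(A)]$.
\end{lemma}

\begin{proof}
For independent $U\sim\Bin(z,\db)$ and $U'\sim\Bin(r,\db)$, the law of $U$
given $U+U'=s$ is the hypergeometric law above. Thus
\[
\Theta_{z,r}=H(U\mid U+U')=b(z)+b(r)-b(z+r).
\]
The right side vanishes at $r=0$, so $\mu\Phi=\E[b(L)+b(A')-b(A)]$. Now use
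$\E[b(L)]=H(N\mid L)$ and~\eqref{eq:memoryless}.
\end{proof}

\subsection{An upper bound on $H(\Y\mid X^n)$}

\begin{lemma}[Separation of zeros and ones]
\label{lem:cond}
For every $n$,
\[
H(\Y\mid X^n)\le\frac n\mu\,(1-D)\,\E[b(A)]+2\log(n+1).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two independent patterns.}
Condition on $X^n=x$, indicated by a subscript $x$. Let $\Delta_0$ record
which zeros of $x$ are deleted, and $\Delta_1$ which ones. These patterns are
independent and together determine $\Y$, so
\begin{align*}
I_x(\Delta_0;\Y)&\le I_x(\Delta_0;\Y,\Delta_1)\\
&=I_x(\Delta_0;\Y\mid\Delta_1)=H_x(\Y\mid\Delta_1).
\end{align*}
Adding $H_x(\Y\mid\Delta_0)$ to both sides gives
\begin{equation}
\label{eq:split}
H_x(\Y)\le H_x(\Y\mid\Delta_0)+H_x(\Y\mid\Delta_1).
\end{equation}

\emph{Step 2: blocks.}
Partition $\{1,\dots,n\}$ into \emph{blocks}: two positions are in the same
block if they carry the same symbol and no bit of the other symbol survives
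between them. The pattern $\Delta_0$ determines the blocks of ones. Given
$\Delta_0$, the output is determined by the number of survivors in each such
block $\mathcal B$, and this number is $\Bin(|\mathcal B|,\db)$. The same
holds with the symbols exchanged. By subadditivity of entropy,
averaging~\eqref{eq:split} over $x$ yields
\begin{equation}
\label{eq:blocks}
H(\Y\mid X^n)\le\E\Bigl[\sum_{\mathcal B}b(|\mathcal B|)\Bigr],
\end{equation}
where the sum is over the blocks of both symbols.

\emph{Step 3: counting.}
Each block starts at the first bit of a run. Those starting in runs $1$ and
$2$ contribute at most $2\log(n+1)$. A block can start in run $j\ge3$ only if
$\theta_{j-2}\le n$ and $N_{j-1}>0$. Its size is then at most
\[
A_j=L_j+L_{j+2}+\dots+L_{j+2G_j},
\]
where $G_j=\min\{i\ge0:N_{j+2i+1}>0\}$. The variable $G_j$ has the law of $G$
and depends only on runs of the other symbol, so $A_j$ has the law of $A$.
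Moreover, $\theta_{j-2}$, $N_{j-1}$, and $A_j$ depend on disjoint sets of
runs and are therefore independent. As $b$ is nondecreasing, the remaining
blocks contribute to~\eqref{eq:blocks} at most
\[
\sum_{j\ge3}\Pr[\theta_{j-2}\le n]\,(1-D)\,\E[b(A)].
\]
The probabilities sum to $n/\mu$ by Lemma~\ref{lem:stat}.
\end{proof}

\subsection{A lower bound on $H(\Y)$}

We use Fano's inequality in this form: if $U$ takes at most $v$ values and
equals a function of $V$ outside an event of probability $\delta$, then
$H(U)\le H(V)+1+\delta\log v$.

\begin{lemma}[Output entropy]
\label{lem:out}
For every $\kappa\ge1$,
\[
\liminf_{n\to\infty}\frac{H(\Y)}n\ \ge\ \db\,\mathcal H\ \ge\
\frac{H(N)}\mu-\db\,H_\kappa .
\]
\end{lemma}

\begin{proof}
The pair $(Y^T,S^T)$ determines $J^T$. Indeed, $J_t=J_{t-1}$ if $t\ge2$,
$S_t=0$, and $Y_t=Y_{t-1}$, while $J_t=J_{t-1}+S_t+1$ in all other cases.

Fix $0<\alpha<1$, and put $T=\lfloor\alpha\db n\rfloor$ and
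$m=\lfloor\alpha^2n/\mu\rfloor$. Since $\E[N]=\db\mu$, the law of large
numbers shows that
\[
N_1+\dots+N_m\le T\le M_n
\]
with probability tending to one. On this event $Y^T$ is a prefix of $\Y$, and
$N_j=|\{t\le T:J_t=j\}|$ for all $j\le m$. The vectors $Y^T$ and $N^m$ take
at most $2^T$ and $(Z+1)^m$ values, so Fano's inequality gives
\begin{align*}
H(Y^T)&\le H(\Y)+o(n),\\
H(N^m)&\le H(Y^T)+H(S^T\mid Y^T)+o(n).
\end{align*}
Here $H(N^m)\ge(m-1)H(N)$ by independence, and
\[
H(S^T\mid Y^T)\le\sum_{t\le T}H(S_t\mid Y^T)
\le\sum_{t\le\kappa}H(S_t)+TH_\kappa .
\]
Divide by $n$, let $n\to\infty$, and then let $\alpha\to1$.
\end{proof}

\subsection{The bound}

\begin{theorem}[{Free-law VTR bound~\cite[Thm.~2]{KFD}}]
\label{thm:vtr}
Let $P$ have finite support, let $0<d<1$, and let $\kappa\ge1$ be an integer.
Then $C(d)\ge\RVTR(P,d;\kappa)$, where
\[
\RVTR(P,d;\kappa)=\frac{H(P)-H(L\mid N)}{\mu}-\db\,H_\kappa+\Phi(P,d).
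\]
\end{theorem}

\begin{proof}
Define
\begin{equation}
\label{eq:Rstar}
\Rs(P,d)=\db\,\mathcal H-\frac{1-D}\mu\,\E[b(A)].
\end{equation}
By~\eqref{eq:cap}, Lemma~\ref{lem:cond}, and the first inequality of
Lemma~\ref{lem:out},
\[
C(d)\ge\liminf_{n\to\infty}\frac1nI(X^n;\Y)\ge\Rs(P,d).
\]
By the second inequality of Lemma~\ref{lem:out} and Lemma~\ref{lem:phi},
\[
\Rs(P,d)\ge\frac{H(N)-H(N\mid L)}\mu-\db\,H_\kappa+\Phi(P,d).
\]
Finally, $H(N)-H(N\mid L)=H(P)-H(L\mid N)$.
\end{proof}

\section{A Single-Letter Rate and the Drinea--Mitzenmacher Functional}
\label{sec:single}

The proof of Theorem~\ref{thm:vtr} is complete. We now evaluate the
intermediate rate~\eqref{eq:Rstar}. Given $A$, let $W\sim\Bin(A,\db)$. Let
$q$ be the law of $W$ given $W>0$, and put
\[
p=\frac D{1+D},\qquad \rho=\frac{1-p}{\E[A]}=\frac{1-D}{\mu(1+D)}.
\]

\subsection{The output runs}

The renewal structure of the output is known from~\cite{DM,KD}; we rederive
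it in terms of $W$.

\begin{lemma}[Output runs]
\label{lem:runs}
We have $\Pr[W=0]=p$. The output runs after the first have i.i.d.\ lengths
with law $q$, and $\db\,\mathcal H=\rho H(q)$.
\end{lemma}

\begin{proof}
Call input run $j$ \emph{visible} if $N_j>0$. After the first visible run,
the numbers of invisible runs between visible ones are copies of $G$, the
counts of the visible runs are copies of $N$ given $N>0$, and all are
independent. Consecutive visible runs merge exactly when an odd number of
runs separates them, which has probability $\Pr[G\text{ odd}]=p$. Hence the
output run lengths after the first are i.i.d.\ and independent of the first
output run. Let $K$ have their law. With $f=\E[s^N]$ and $g=(f-D)/(1-D)$ for
$0\le s\le1$,
\begin{align*}
\E[s^K]&=\frac{(1-p)g}{1-pg}=\frac{f-D}{1-Df},\\
\E[s^W]&=\frac{(1-D)f}{1-Df}=p+(1-p)\,\E[s^K].
\end{align*}
So $\Pr[W=0]=p$, $K\sim q$, and $\E[K]=\db\,\E[A]/(1-p)=\db/\rho$.

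It remains to recall the entropy rate of a stationary renewal process. Put
$\bar q_k=\Pr[K\ge k]$. The age of the current run has limiting law
$\bar q_k/\E[K]$, and, given the past, a run of age $k$ other than the first
ends with probability $q_k/\bar q_k$. Therefore
\[
\mathcal H=\lim_{t\to\infty}H(Y_{t+1}\mid Y^t)
=\sum_{k\ge1}\frac{\bar q_k\,h(q_k/\bar q_k)}{\E[K]}=\frac{H(q)}{\E[K]},
\]
where the last step is the chain rule for the indicators of $\{K=k\}$,
$k\ge1$.
\end{proof}

\subsection{The bound}

Let $\varphi(u)=u\log u$, with $\varphi(0)=0$. Written with renewal weights
as in~\cite{KFD}, the functional of~\cite{DM} is
$\RDM(P,d)=-h(d)+\rho\,(H(q)+\Lambda)$, where
\[
\Lambda=\sum_{z\ge1,\,r\ge0}P_z\Psi_r\sum_{k=1}^{z+r}\db^{\,k}d^{\,z+r-k}
\varphi\Bigl(\tbinom{z+r}k-\tbinom rk\Bigr).
\]

\begin{theorem}[Single-letter bound]
\label{thm:single}
Under the hypotheses of Theorem~\ref{thm:vtr},
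\begin{equation}
\label{eq:single}
C(d)\ge\Rs(P,d)=\frac{I(A;W)-h(p)}{\E[A]}.
\end{equation}
Moreover, $\Rs(P,d)\ge\RVTR(P,d;\kappa)$ and $\Rs(P,d)>\RDM(P,d)$.
\end{theorem}

\begin{proof}
The inequalities $C(d)\ge\Rs\ge\RVTR$ were shown in proving
Theorem~\ref{thm:vtr}. The formula for $\Rs$ follows from~\eqref{eq:Rstar}
and Lemma~\ref{lem:runs}, because $H(W)=h(p)+(1-p)H(q)$ and
$H(W\mid A)=\E[b(A)]$.

For the last claim, put
\[
\gamma(a)=\sum_{k=0}^a\db^{\,k}d^{\,a-k}\varphi\Bigl(\tbinom ak\Bigr)
=a\,h(d)-b(a)\ge0.
\]
For $0\le v\le u$ we have $\varphi(u-v)\le\varphi(u)-\varphi(v)$, strictly if
$0<v<u$. The inner sum in $\Lambda$ is thus at most
$\gamma(z+r)-d^z\gamma(r)$, strictly if $r\ge1$.
By~\eqref{eq:memoryless},
\begin{align*}
(1-D)\Lambda&<\E[\gamma(A)]-\E[d^L]\,\E[\gamma(A')]\\
&=(1-D^2)\,\E[\gamma(A)].
\end{align*}
Hence $\rho\Lambda<\E[\gamma(A)]/\E[A]=h(d)-\E[b(A)]/\E[A]$. Adding
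$\rho H(q)-h(d)$ to both sides gives $\RDM<\Rs$.
\end{proof}

\section{Discussion and Open Problems}
\label{sec:disc}

\subsection{Laws of unbounded support}

Apart from making $\mu$ finite, the support of $P$ mattered only when Fano's
inequality was applied to $N^m$. For a law with finite mean, apply it to
$(\min\{N_j,a\})_{j\le m}$ instead and let $a\to\infty$ at the end, using
$H(\min\{N,a\})\to H(N)<\infty$. Both theorems therefore hold for every law
with finite mean, including untruncated geometric laws.

\subsection{Numerical evaluation}

The numerical bounds of~\cite{KFD} are certified evaluations of $\RVTR$ and
$\RDM$ at optimized laws, with $H_\kappa$ computed by a hidden Markov filter.
We have not repeated those computations and claim no new numerical bound. By
Theorem~\ref{thm:single}, the rate~\eqref{eq:single} is at least as large at
each of those laws, and it involves neither a filter nor a context length.
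Its maximization over $P$ is open.

\subsection{The remaining loss}

The two sides of~\eqref{eq:split} differ by exactly
$I_x(\Delta_0;\Delta_1\mid\Y)$. Any lower bound on
$\liminf_n\frac1nI(\Delta_0;\Delta_1\mid X^n,\Y)$ can therefore be added to
$\Rs$. It would be interesting to find such a bound in single-letter form.

\section{Conclusion}
\label{sec:concl}

Revealing the deletions of one symbol at a time reduces the conditional
entropy of the deletion channel to binomial entropies. Together with an
elementary bound on the output entropy, this proves the free-law VTR bound
of~\cite{KFD} without any analysis of alignments. It also places the VTR and
DM functionals below one single-letter achievable rate.

\end{document}
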